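# Symmetry breaking of dual-layer solitons in spin-orbit-coupled Bose-Einstein condensates at arbitrary inter-layer coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of two tunnel-coupled layers of an attractive spin-orbit-coupled condensate have revealed subcritical spontaneous symmetry breaking (SSB) of 2D solitons. They also led to the conclusions that asymmetric solitons exist only below the Townes norm, and that the SSB is absent above a critical inter-layer coupling. We treat the full equations analytically and prove that neither restriction holds. For every coupling κ, the least-action solitons are symmetric when the chemical potential lies less than κ/4 below the band edge, and asymmetric when it lies κ or more below it. At strong coupling, stable symmetric solitons carry almost twice the Townes norm, and semi-vortices and mixed modes undergo a subcritical bifurcation near that value. At weak coupling, the ground state undergoes a first-order transition at a norm of order κ^{1/4}, with a bistability interval of relative width above 5%. A strongly asymmetric branch exists for every κ, and we derive an exact criterion for its energetic stability near the collapse. For the Manakov nonlinearity, it remains stable up to a coupling more than twice the previously reported limit.

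## I. Introduction

Laser fields make it possible to couple the pseudospin of atoms in a Bose-Einstein condensate to their momentum, in one dimension and in two [1]. For attractive condensates, this spin-orbit coupling (SOC) changes the nature of two-dimensional (2D) self-trapping. Without it, the cubic nonlinearity produces Townes solitons (TSs), which share the norm $N_{\rm TS}\approx5.85$ and are unstable [2]. With Rashba SOC, stable semi-vortices (SVs) and mixed modes (MMs) were found numerically below the collapse threshold [3]. When the self- and cross-attraction are equal (the Manakov case), they are connected by composite solitons (CSs). For a single layer, the existence of SVs and the existence and stability of ground states were recently proved by Inui [4].

A second classical subject is spontaneous symmetry breaking (SSB) of solitons in linearly coupled waveguides. In 1D, the instability threshold is known exactly [5], and the bifurcation is weakly subcritical [6]. In 2D, SSB was studied for layers stabilized by lattices or traps [7]. A rigorous bifurcation theory is available for scalar equations with symmetric potentials [8].

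Chen, Li, Liu and Malomed [9] joined these subjects in a model of two SOC layers with tunnel coupling κ. Their simulations showed subcritical SSB of SVs, MMs and CSs. They concluded that asymmetric solitons exist only below the single-layer collapse norm, and that collapse pre-empts the SSB at $\kappa>\kappa_{\max}$. For unit SOC strength and relative cross-attraction $\gamma=0,1,2$, they reported, respectively,

$$\kappa_{\max}\approx0.135,\quad 0.27,\quad 0.23. \tag{1}$$

Here we prove that SSB occurs in this model at every coupling, and that it is subcritical at both weak and strong coupling. We also construct asymmetric solitons above the collapse norm and, for $\gamma=1,2$, stable ones at couplings beyond (1). The values (1) locate the crossing of the bifurcation norm with the collapse norm, but the SSB continues past that crossing. No ansatz or simulation is used.

Section II introduces the model and its variational structure. Section III states and derives five results, and Section IV concludes the paper. An asymptotic estimate is proved in the Appendix.

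## II. The model and its variational structure

The spinors $\phi=(\phi_+,\phi_-)$ and $\psi=(\psi_+,\psi_-)$ of the two layers obey [9]

$$
\begin{aligned}
i\phi_t&=(-\tfrac12\nabla^2+\lambda D)\phi-f(\phi)-\kappa\psi,\\
i\psi_t&=(-\tfrac12\nabla^2+\lambda D)\psi-f(\psi)-\kappa\phi .
\end{aligned}\tag{2}
$$

Here $f(u)_\pm=(|u_\pm|^2+\gamma|u_\mp|^2)u_\pm$ and $D=\boldsymbol\tau\cdot\mathbf p$, with $\mathbf p=-i\nabla$ and $\boldsymbol\tau=(-\sigma_y,\sigma_x)$, so that $D^2=-\nabla^2$. We assume $\lambda,\kappa>0$ and $0\le\gamma\le3$, which covers all cases simulated in Ref. [9].

We use the real inner product $\langle u,v\rangle={\rm Re}\int u^\dagger v$, and define

$$H=\tfrac12(D+\lambda)^2,\qquad F(u)=|u_+|^4+|u_-|^4+2\gamma|u_+u_-|^2,\qquad P(u)=\int F(u).$$

The norm is $N=\|\phi\|^2+\|\psi\|^2$, and the asymmetry is $\theta=\big|\|\phi\|^2-\|\psi\|^2\big|/N$. The energy, measured from the band edge, is

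$$E=E_1(\phi)+E_1(\psi)+\kappa\|\phi-\psi\|^2,\qquad E_1(u)=\langle u,Hu\rangle-\tfrac12P(u).\tag{3}$$

A soliton with chemical potential μ has the binding frequency $\omega=-\mu-\lambda^2/2-\kappa>0$. It solves $(H+\omega)\phi+\kappa(\phi-\psi)=f(\phi)$ and the same equation with $\phi\leftrightarrow\psi$.

The evolution is locally well posed in $H^1$ and conserves $E$ and $N$ (see [4] and references therein; tunneling is a bounded linear perturbation). A set of solitons is called *stable* if all solutions that start sufficiently close to it in $H^1$ stay close for all time.

### A. The Townes profile

Let $Q$ be the positive radial solution of $\nabla^2Q-Q+Q^3=0$, and set

$$M=\|Q\|^2=2N_{\rm TS},\qquad g=\max\{1,(1+\gamma)/2\},\qquad N_0=N_{\rm TS}/g .$$

Thus $N_0$ is the single-layer collapse norm. We use the following standard facts [10]. First, $\|\nabla Q\|^2=M$ and $\int Q^4=2M$. Second, the sharp Gagliardo-Nirenberg inequality and $F\le g|u|^4$ give

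$$P(u)\le N_0^{-1}\|u\|^2\,\big\|\nabla|u|\big\|^2 .\tag{4}$$

Third, the operator $\ell_\alpha=1-\nabla^2-\alpha Q^2$ is positive definite for $\alpha<1$, while $\ell_1\ge0$ has its kernel spanned by $Q$. The kernel of $\ell_3$ is spanned by $\partial_xQ$ and $\partial_yQ$. Its only negative eigenvalue, $-\nu_0$, has a positive, radial, normalized eigenfunction $w_0$.

### B. Fundamental solitons and ground states

Define

$$C(\omega)=\inf_u\frac{\langle u,(H+\omega)u\rangle}{\sqrt{P(u)}},$$

$$C_2(\omega)=\inf_{\phi,\psi}\frac{\langle\phi,(H+\omega)\phi\rangle+\langle\psi,(H+\omega)\psi\rangle+\kappa\|\phi-\psi\|^2}{\sqrt{P(\phi)+P(\psi)}} .\tag{5}$$

Clearly $C\le C_2\le\sqrt2\,C$. Both infima are attained. Indeed, a minimizing sequence with unit denominator is bounded in $H^1$, and after translations it has a nonzero weak limit [11]. If the limit carries a fraction $x$ of the quartic term, the Brezis-Lieb lemma [11] gives $\sqrt x+\sqrt{1-x}\le1$. Hence $x=1$.

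A suitable multiple of a minimizer solves the stationary equations and has the least action among nonzero solutions. We call it a *fundamental soliton*. In one layer, it satisfies $(H+\omega)U=f(U)$ and $P(U)=C^2$. In two layers, $P(\phi)+P(\psi)=C_2^2$. The Appendix proves that, for a constant $\Lambda(\gamma)>0$,

$$C(\omega)^2=(\Lambda+o(1))\,\lambda^{-1/2}\omega^{5/4}\qquad(\omega/\lambda^2\to0).\tag{6}$$

A *ground state* minimizes the energy at fixed norm. Write the infimum of $E_1$ at norm $n<N_0$ as $-nb(n)$. Then $b(n)=\sup_{\|u\|=1}[nP(u)/2-\langle u,Hu\rangle]$ is convex and nondecreasing. The two variational problems are dual (cf. [12]):

$$b(n)=\sup_{\omega>0}\big[\omega-C(\omega)^2/(2n)\big]>0 .\tag{7}$$

To see this, scale a minimizer of $C(\omega)$ to norm $n$. It has $E_1+\omega n=C\sqrt P-P/2\le C^2/2$. This gives "≥" in (7), and positivity follows from (6). Conversely, for any $u$ of norm $n$ with $E_1<0$, choose $\omega=(P-\langle u,Hu\rangle)/n$. Then $P\ge C^2$ and $-E_1/n=\omega-P/(2n)$, which gives "≤".

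It follows that every ground state is a fundamental soliton whose frequency maximizes (7). In particular,

$$C(\omega)^2<2n\omega .\tag{8}$$

The same argument applies to two layers, with $C_2$ and $N$ in place of $C$ and $n$.

Below $N_0$, energy-minimizing sequences are precompact in $H^1$ up to translations, in one layer (cf. [4]) and in two. They are bounded by (4), and they cannot vanish because the infimum is negative. They cannot split, because raising the amplitude strictly lowers the energy per particle. Hence ground states exist and form a stable set [11,13].

### C. Two inequalities

With $X=|u_+|$ and $Y=|u_-|$,

$$F=(1-\gamma/3)(X^4+Y^4)+(\gamma/6)\big[(X+Y)^4+(X-Y)^4\big].$$

This is a sum of fourth powers of linear forms, and it increases with $X$ and $Y$. Therefore $P^{1/4}$ is a norm. The second derivative $F''(u)[v,v]$ can only increase when all components are replaced by their moduli. The Cauchy-Schwarz inequality, applied to the sum of fourth powers, then gives

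$$\langle v,f'(u)v\rangle\le3\sqrt{P(u)P(v)} .\tag{9}$$

The second inequality replaces the scale invariance that SOC destroys:

$$C(\omega)^2/\omega\ \text{ is nondecreasing in }\omega .\tag{10}$$

To prove it, set $\delta=\sqrt{2\omega}$ and let λ be any real number. If $\|\cdot\|_*$ is the norm dual to $P^{1/4}$, then $1/C=\sup\langle v,(H+\omega)^{-1}v\rangle$ over $v\in L^2$ with $\|v\|_*\le1$. In terms of the spectral measures $m_v$ of $D$,

$$\Gamma(\lambda,\delta)\equiv\frac{\delta}{2C}=\sup_v\int\frac{\delta\,dm_v(\xi)}{(\xi+\lambda)^2+\delta^2}.$$

Each integral is harmonic in the half-plane $\delta>0$. The function Γ is continuous, since the ratio of the quadratic forms at nearby points tends uniformly to 1. Hence Γ is subharmonic.

Dilation and inversion of the coordinates give $\Gamma(\rho\lambda,\rho\delta)=\Gamma(\lambda,\delta)=\Gamma(-\lambda,\delta)$ for $\rho>0$. Thus Γ depends only on $\arg(\lambda+i\delta)$. It is convex in this angle by subharmonicity, and symmetric about π/2. It is therefore nonincreasing in δ at fixed $\lambda>0$, which is (10).

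## III. Symmetric and asymmetric solitons

### A. Symmetry breaking at every coupling

Let $U$ be a single-layer fundamental soliton, with Hessian $L=H+\omega-f'(U)$.

**Result 1.** *The operator $L$ has exactly one negative eigenvalue, $-\nu$, and*

$$2\omega<\nu\le8\omega .\tag{11}$$

*The symmetric soliton $(U,U)$ has an exponentially growing antisymmetric mode if $\nu>2\kappa$. Its linearized antisymmetric perturbations stay bounded if $\nu<2\kappa$. Every two-layer fundamental soliton satisfies*

$$\phi=\psi\quad\text{if }\omega<\kappa/4,\qquad\qquad P(\phi)\ne P(\psi)\quad\text{if }\omega\ge\kappa .\tag{12}$$

Thus SSB occurs for every κ, within a frequency window that is independent of λ and γ.

*The eigenvalue.* The second variation of the quotient defining $C$ gives $L\ge0$ on the orthogonal complement of $f(U)$. On the other hand, $\langle U,LU\rangle=-2P(U)$, and the essential spectrum begins at ω. So there is exactly one negative eigenvalue, and

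$$\nu\ge2P(U)/\|U\|^2>2\omega .\tag{13}$$

Its normalized eigenfunction $w$ satisfies $\langle w,(H+\omega+\nu)w\rangle=\langle w,f'(U)w\rangle$. By (9),

$$C(\omega+\nu)\le3C(\omega),\tag{14}$$

and (10) yields $\nu\le8\omega$.

*The instability.* A small perturbation $(a,-a)$ obeys $ia_t=L_\kappa a$, where $L_\kappa=L+2\kappa$. If $\nu<2\kappa$, the conserved form $\langle a,L_\kappa a\rangle$ is coercive, so $a$ stays bounded.

Let $\nu>2\kappa$. For $\sigma\ge0$, the form of $L_\kappa-i\sigma$ is coercive on $w^\perp$. The Lax-Milgram lemma gives $a=w+z$, with $z\perp w$ continuous in σ, such that $(L_\kappa-i\sigma)a=\rho(\sigma)w$ with real ρ. Pairing this equation with $a$ and with $iw$ gives

$$\rho=2\kappa-\nu+\langle z,L_\kappa z\rangle,\qquad \sigma=\langle iw,L_\kappa a\rangle .$$

At $\sigma=0$ we have $z=0$ and $\rho<0$. If ρ stayed negative, the first identity would bound $z$ in $H^1$, and the second would then bound σ, which is absurd. So ρ vanishes at some $\sigma>0$, and $e^{\sigma t}a$ is a growing mode.

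*Symmetry.* For any two-layer soliton, the difference $a=\phi-\psi$ satisfies

$$(H+\omega+2\kappa)a=\int_0^1f'(\psi+\xi a)\,a\,d\xi .\tag{15}$$

For a fundamental soliton, convexity gives $\int_0^1P(\psi+\xi a)\,d\xi\le C_2^2/2\le C^2$. If $a\neq0$, pairing (15) with $a$ and using (9) gives $C(\omega+2\kappa)\le3C(\omega)$. By (10), this requires $\omega\ge\kappa/4$.

*Asymmetry.* If $\omega\ge\kappa$, then $\nu>2\kappa$. The second variation of (5) at $(U,U)$ along $(w,-w)$ is then negative, so $C_2<\sqrt2\,C$. Any pair with $P(\phi)=P(\psi)$ has quotient at least $\sqrt2\,C$, and so cannot be a minimizer. This proves (12).

### B. Stable symmetric solitons above the collapse norm

For $N<2N_0$, let $\mathcal S_N$ be the set of pairs $(U,U)$, where $U$ is a single-layer ground state of norm $n=N/2$.

**Result 2.** *The set $\mathcal S_N$ is stable if $\nu<2\kappa$ for all its members. In particular, it is stable whenever*

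$$N\le2N_0\,(1-2\lambda^2/\kappa).\tag{16}$$

For $\kappa>4\lambda^2$ this range extends above $N_0$, although the energy is unbounded below there. Collapse therefore does not pre-empt the SSB.

To prove this, write a state of norm $N$ near $(U,U)$ as $(s+a,s-a)$, so that $\|s\|^2+\|a\|^2=n$. Then, exactly,

$$E=2E_1(s)+2\langle a,(H+2\kappa-f'(s))a\rangle-P(a).$$

Set $\tilde s=\sqrt n\,s/\|s\|$. Since $P(U)-\langle U,HU\rangle=\omega n$, we have $E_1(s)=E_1(\tilde s)+(\omega+o(1))\|a\|^2$, where $o(1)$ vanishes with the distance to $(U,U)$. Hence

$$E=2E_1(\tilde s)+2\langle a,L_\kappa a\rangle+o(1)\|a\|_{H^1}^2 .$$

By compactness modulo translations, $L_\kappa$ is uniformly coercive on $\mathcal S_N$. So $E\ge-Nb(n)$ near $\mathcal S_N$. Along any sequence there with $E\to-Nb(n)$, we have $a\to0$ and $\tilde s$ is minimizing, so the sequence approaches $\mathcal S_N$. Conservation of $E$ and $N$ now gives stability [13].

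For (16), note that $2H=(\mathbf p+\lambda\boldsymbol\tau)^2-\lambda^2$. The diamagnetic inequality $|(\mathbf p+\lambda\boldsymbol\tau)u|\ge|\nabla|u||$ and (4) give $C^2\ge2N_0(\omega-\lambda^2/2)$. Together with (8), this yields $\omega(1-n/N_0)<\lambda^2/2$. Condition (16) then implies $\omega<\kappa/4$, so $\nu<2\kappa$ by (11).

We will also need a criterion for asymmetry. A state with $\theta=0$ has $E\ge-Nb(N/2)$, with equality only on $\mathcal S_N$. Hence every two-layer ground state either belongs to $\mathcal S_N$ or has $\theta>0$. Placing all atoms in one layer gives $E=N[\kappa-b(N)]$. Thus, for $N<N_0$,

$$\kappa<b(N)-b(N/2)\quad\Longrightarrow\quad\text{all ground states have }\theta>0 .\tag{17}$$

### C. Weak coupling: the first-order transition

Define $N_\kappa=\tfrac54\Lambda\,(5\kappa/\lambda^2)^{1/4}$, with Λ from (6).

**Result 3.** *For all sufficiently small $\kappa/\lambda^2$:*

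1. *All ground states are asymmetric for $0.51N_\kappa\le N<N_0$.*
2. *The set $\mathcal S_N$ is stable for $N\le0.537N_\kappa$, and its members are linearly unstable for $0.6N_\kappa\le N<2N_0$.*
3. *There is a norm $N_*\in[0.18N_\kappa,\,0.51N_\kappa]$ below which all ground states are symmetric, and at which symmetric and asymmetric ground states coexist.*

So the asymmetry appears with a jump, and the system is bistable at least for $0.51\le N/N_\kappa\le0.537$.

By (8) and (10), the frequency of a single-layer ground state tends to zero with $n$. Substituting (6) in (7) and maximizing, we obtain

$$\omega\simeq\lambda^2\Big(\frac{8n}{5\Lambda}\Big)^4,\qquad b(n)\simeq\frac\omega5,\qquad\text{so}\quad b(N/2)\simeq\kappa\Big(\frac N{N_\kappa}\Big)^4 .\tag{18}$$

Here ≃ means that the ratio tends to 1 as the norm tends to zero.

It follows that $b(N)-b(N/2)\simeq15\,b(N/2)$. This difference is nondecreasing in $N$, because $b$ is convex and nondecreasing. Since $15(0.51)^4>1$, criterion (17) proves item 1.

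Next, (14) and (6) give $\nu\le(3^{8/5}-1+o(1))\,\omega$. Equation (13), with $P(U)=2n(\omega-b)$, gives $\nu\ge4(\omega-b)$. As $3^{8/5}<5.8$,

$$(8-o(1))\,b(n)\le\nu/2\le12\,b(n)\qquad(n\to0).$$

We have $12(0.537)^4<1<8(0.6)^4$. Moreover, the lower bound $2P(U)/n$ in (13) increases with $n$, because $P(U)/(2n^2)$ is a slope of the convex function $b$. Results 1 and 2 therefore prove item 2.

Finally, let $N_*$ be the infimum of the norms that admit an asymmetric ground state. Such a state has $\omega\ge\kappa/4$ by (12), and $C^2\le C_2^2<2N\omega$ by (8). Then (10) and (6) give $N_*\ge2C(\kappa/4)^2/\kappa>0.18N_\kappa$. By continuity of the minimal energies, $\mathcal S_{N_*}$ consists of ground states.

Take asymmetric ground states with norms tending to $N_*$. After normalization they form a minimizing sequence, so a translated subsequence converges to a ground state of norm $N_*$. If this limit were symmetric, the operators $H+\omega+2\kappa-\int_0^1f'(\psi+\xi a)\,d\xi$ would converge, as forms on $H^1$, to $L_\kappa$. The latter is coercive because $N_*<0.537N_\kappa$. Equation (15) would then force $a=0$ far along the sequence, a contradiction. This proves item 3.

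### D. Asymmetric semi-vortices, mixed modes and composite solitons

Define $R=M^{-1}\int r^2Q^2$ and $B=M^{-1}\langle Q,\ell_0^{-1}Q\rangle>0$. The constants $A(\gamma)$ and $c(\gamma)$ are given by (25) below.

**Result 4.** *For every κ and all sufficiently large $-\mu$, there is a branch of asymmetric SVs ($\gamma\le1$) or MMs ($\gamma>1$), with $\theta\to1$ as $\mu\to-\infty$ and*

$$N=N_0\Big[1-\frac{A\lambda^4-4B\kappa^2}{4\mu^2}+O(|\mu|^{-3})\Big].\tag{19}$$

*If $4B\kappa^2<A\lambda^4$, the symmetry orbit of each of these solitons is stable. If $4B\kappa^2>A\lambda^4$, they have $N>N_0$ and are saddle points of the energy at fixed norm. For $\gamma=1$, where the orbit includes the CSs, the threshold is*

$$\kappa_0=\tfrac12\lambda^2\sqrt{R/B}>0.64\,\lambda^2 .\tag{20}$$

*For every γ, all ground states with $N<N_0$ close enough to $N_0$ are asymmetric if*

$$\kappa<\kappa_1\equiv\lambda^2\,\frac{c\,(2c-1)}{2c+1}.\tag{21}$$

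*Construction.* Put $\Omega=-\mu$ and $(\phi,\psi)=\sqrt{\Omega/g}\,(\Phi,\Psi)(\sqrt{2\Omega}\,\mathbf r)$. The stationary equations become

$$(1-\nabla^2+2\epsilon D)\Phi-k\Psi=f(\Phi)/g,\qquad \epsilon=\frac{\lambda}{\sqrt{2\Omega}},\quad k=\frac\kappa\Omega,\tag{22}$$

together with $\Phi\leftrightarrow\Psi$. At $\epsilon=k=0$ they have the solution $(\Phi_0,0)$ with $\Phi_0=Q\chi$. We choose χ, and a class of fields preserved by (22), as follows.

- For $\gamma\le1$, take $\chi=(1,0)$ and $\chi^\perp=(0,1)$. The SV class consists of fields $(u_+(r),e^{i\eta}u_-(r))$, with real $u_\pm$ and polar angle η.
- For $\gamma>1$, take $\chi,\chi^\perp=(1,\pm1)/\sqrt2$. The MM class is defined by $u(x,y)=\sigma_xu(-x,y)=\bar u(x,-y)$.

In the real basis $(\chi,i\chi,\chi^\perp,i\chi^\perp)$, the linearization at $\Phi_0$ is

$$L_0=\begin{cases}{\rm diag}(\ell_3,\ell_1,\ell_\gamma,\ell_\gamma),&\gamma\le1,\\ {\rm diag}(\ell_3,\ell_1,\ell_{\gamma'},\ell_1),&\gamma>1,\end{cases}\qquad\gamma'=\frac{3-\gamma}{1+\gamma}.\tag{23}$$

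Its kernel is spanned by $\partial_{x,y}Q\,\chi$ and $iQ\chi$, together with $iQ\chi^\perp$ if $\gamma\ge1$ and $Q\chi^\perp$ if $\gamma=1$. No nonzero element of the kernel lies in the chosen class. The implicit function theorem in $H^2$ thus gives a solution of (22) that is analytic in $(\epsilon,k)$.

*The norm.* Let $MJ(\epsilon,k)$ be the value on this solution of the action

$$\sum_{u=\Phi,\Psi}\Big[\langle u,(1-\nabla^2+2\epsilon D)u\rangle-\frac{P(u)}{2g}\Big]-2k\langle\Phi,\Psi\rangle .$$

The maps $\mathbf r\to-\mathbf r$ and $\Psi\to-\Psi$ show that $J$ is even in ε and in $k$. To first order, $\Psi=k\ell_0^{-1}\Phi_0$. At $k=0$, we have $\Phi=\Phi_0+\epsilon v-\epsilon^2L_0^{-1}S+O(\epsilon^3)$, where

$$v=-2L_0^{-1}D\Phi_0,\qquad S=2Dv-f''(\Phi_0)[v,v]/(2g).$$

Substitution gives

$$J=1-2c\epsilon^2+A\epsilon^4-Bk^2+O(\epsilon^6+\epsilon^2k^2+k^4),\tag{24}$$

$$c=\frac2M\langle D\Phi_0,L_0^{-1}D\Phi_0\rangle,\qquad A=-\frac1M\Big[\frac{P(v)}{2g}+\langle S,L_0^{-1}S\rangle\Big].\tag{25}$$

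The unscaled action equals $N_0\Omega J$, and its derivative in Ω is $N$. Since $J$ is analytic in $1/\Omega$, this proves (19), and the expansion may be differentiated.

*Stability.* Consider now arbitrary perturbations, without any symmetry restriction. At $\epsilon=k=0$, the Hessian $L_0\oplus\ell_0$ has one negative eigenvalue and an isolated eigenvalue zero. All its zero modes are generated by exact symmetries of $E$ and $N$:

- translations and phase shifts, for every γ;
- joint rotations of space and spin, for $\gamma>1$;
- for $\gamma=1$, the maps $u\mapsto e_1u+e_2\,i\sigma_y\bar u$ with $|e_1|^2+|e_2|^2=1$, applied in both layers, which turn SVs into CSs [3,4].

Applied to the perturbed soliton, which is smooth and decays exponentially, these generators give equally many independent zero modes. Hence the perturbed Hessian has exactly one negative eigenvalue, and its kernel is the tangent space of the orbit.

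Under these conditions the slope criterion applies [14]. The orbit is a strict local minimum of $E$ at fixed $N$, and so is stable, if $dN/d\mu<0$. It is a saddle if $dN/d\mu>0$. Equation (19) determines the sign.

*The Manakov case.* Multiplying the Townes equation by $r^2Q$ and by $r^3Q'$, and integrating over the plane, gives

$$\int r^2Q'^2=(1+R/2)M,\qquad\int r^2Q^4=(3R/2-1)M .\tag{26}$$

For $\gamma=1$, the identities $\ell_1(xQ)=-2\partial_xQ$ and $\ell_3(Q+rQ')=-2Q$ lead to

$$v=-i(\boldsymbol\tau\cdot\mathbf r)Q\chi,\qquad S=-(4Q+2rQ'+r^2Q^3)\chi=L_0\big[(\tfrac12r^2Q+Q+rQ')\chi\big].$$

Then (25) gives $AM=2\int r^2Q'^2-2M$, that is, $A=R$.

To estimate $B$, define $\hat c(\alpha)=4M^{-1}\langle\partial_xQ,\ell_\alpha^{-1}\partial_xQ\rangle$ for $\alpha\le1$. The Cauchy-Schwarz inequality with the test function $xQ$, together with (26), gives

$$\hat c(\alpha)\ge\big[1+(1-\alpha)(3R-2)/4\big]^{-1},\tag{27}$$

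with equality at $\alpha=1$. Since $\hat c(0)=2(1-B)$, we find $B\le3R/(3R+2)$. The uncertainty principle gives $R\ge1$. Hence $R/B\ge5/3$, which proves (20).

*Ground states.* Set $\beta(n)=\frac12+b(n)/\lambda^2$. Minimizing the energy over dilations and inversion gives

$$\frac1{\beta(n)}=\inf_{\|u\|=1}\frac{2\big(\|\nabla u\|^2-nP(u)\big)}{\langle u,Du\rangle^2}.$$

This is concave in $n$ and is at least 2 at $n=0$. Writing $\beta=\beta(N)$, we get $\beta(N/2)\le2\beta/(2\beta+1)$, and so

$$b(N)-b(N/2)\ge\lambda^2\beta(2\beta-1)/(2\beta+1).$$

The right side increases for $\beta\ge1/2$. The single-layer solution of (22) gives $C(\omega)^2/2\le N_0\Omega J(\epsilon,0)$, with $\Omega=\omega+\lambda^2/2$. Inserting this in (7), and letting $N\to N_0$ and then $\Omega\to\infty$, gives $\lim_{N\to N_0}\beta\ge c$. Now (17) proves (21).

By (23) and (25), $c=\hat c(\gamma)$ for $\gamma\le1$, and $c=[1+\hat c(\gamma')]/2$ for $\gamma>1$. The tabulated integrals $\int_0^\infty Q^2r\,dr\approx1.86$ and $\frac14\int_0^\infty Q^2r^3dr\approx0.55$ [2] give $R<1.2$. With (27) and $\lambda=1$, we obtain the following comparison.

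| γ | Limit (1) reported in Ref. [9] | Stable asymmetric solitons derived here |
|---|---|---|
| 0 | 0.135 | all $\kappa\le0.12$ (ground states) |
| 1 | 0.27 | all $\kappa\le0.64$ (ground states for $\kappa<1/3$) |
| 2 | 0.23 | all $\kappa\le0.25$ (ground states) |

The last column gives sufficient conditions. Its entry for $\gamma=1$ uses no tabulated number.

### E. Strong coupling: the subcritical bifurcation

**Result 5.** *For all sufficiently large $\kappa/\lambda^2$, symmetric SVs ($\gamma\le1$) and MMs ($\gamma>1$) undergo a pitchfork bifurcation at*

$$N_{\rm cr}=2N_0\Big[1-\frac{A\nu_0^2\lambda^4}{16\kappa^2}+O\Big(\frac{\lambda^6}{\kappa^3}\Big)\Big].\tag{28}$$

*The bifurcation is subcritical. Along the asymmetric branch,*

$$\frac N{N_{\rm cr}}=1-\big[K+O(\lambda^2/\kappa)\big]\theta^2+O(\theta^4),\qquad K=\frac{\nu_0M}{4\langle Q,w_0\rangle^2}>1 .\tag{29}$$

In particular, asymmetric solitons attain norms arbitrarily close to $2N_0$ as κ grows. For $\gamma=1$, the maps listed in Section III D transfer the result to CSs.

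We use the scaling of Section III D, now with $\Omega=-\mu-\kappa$. Writing $\Phi,\Psi=s\pm a$, we obtain

$$
\begin{aligned}
(1-\nabla^2+2\epsilon D)s&=\big[f(s)+\tfrac12f''(s)[a,a]\big]/g,\\
(1+2k-\nabla^2+2\epsilon D)a&=\big[f'(s)a+f(a)\big]/g .
\end{aligned}
$$

Following Ref. [15], put $a=\xi(w_0\chi+z)$ with $z\perp w_0\chi$, and divide the second equation by ξ. The resulting system is analytic in $(\epsilon,\xi^2)$. At $\epsilon=\xi=0$ it has the solution $(s,z,k)=(\Phi_0,0,\nu_0/2)$.

The Jacobian in $(s,z,k)$ is triangular, with diagonal blocks $L_0$ and $(z,k)\mapsto(L_0+\nu_0)z+2kw_0\chi$. Both are invertible in the SV or MM class. So there is a locally unique analytic solution. By inversion symmetry, $k$, $N$ and θ are even in ε.

The physical parameters impose $\epsilon^2=k\lambda^2/(2\kappa)$. For small $\lambda^2/\kappa$, this determines $\epsilon^2$ analytically. Thus $N$ and $\theta/|\xi|$ are analytic in $(\lambda^2/\kappa,\xi^2)$.

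At $\xi=0$, the branch meets the symmetric family, whose norm is $2N_0[1-A\epsilon^4+O(\epsilon^6)]$ by (24). Since $k=\nu_0/2+O(\epsilon^2)$, this gives (28). This point is the threshold $\nu=2\kappa$ of Section III A. The instability argument given there applies, as it requires only that $L$ have exactly one negative eigenvalue.

It remains to evaluate the $\xi^2$ term at $\epsilon=0$. There $s=(Q+\xi^2s_2+\dots)\chi$, with $\ell_3s_2=3Qw_0^2$. Using $\ell_3(Q+rQ')=-2Q$, we find

$$2\langle Q,s_2\rangle=-3\int Q(Q+rQ')\,w_0^2=-(1+\nu_0).$$

The last equality is the Hellmann-Feynman formula at $\rho=1$ for the operator $-\nabla^2-3\rho^2Q^2(\rho r)$, whose lowest eigenvalue is $-\rho^2(1+\nu_0)$. Consequently,

$$N=2N_0\big[1-\nu_0\xi^2/M+O(\xi^4)\big],\qquad\theta=2|\xi|\langle Q,w_0\rangle/M+O(|\xi|^3).$$

Eliminating ξ gives (29). Finally, $K>1$ because $\langle Q,\ell_3Q\rangle=-4M$ implies $\nu_0\ge4$, while $\langle Q,w_0\rangle^2<M$.

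## IV. Conclusion

The double-layer SOC system has no critical coupling at which the SSB of its 2D solitons ceases. For every κ, the fundamental solitons lose their symmetry within the window $\kappa/4\le\omega\le\kappa$. At weak coupling, the ground-state transition is of the first order and occurs at a norm of order $(\kappa/\lambda^2)^{1/4}$. At strong coupling, a subcritical bifurcation occurs near twice the collapse norm. Strongly asymmetric solitons exist at every coupling, and Eq. (19) determines from which side they approach the collapse norm.

Three questions remain open here. The subcritical character is proved for small and large $\kappa/\lambda^2$, while for intermediate values the only evidence is the simulations of Ref. [9]. The coefficient $A$ is given by an exact formula for every γ, but we have evaluated it and determined its sign only for $\gamma=1$. Finally, the fundamental solitons and ground states are defined by unrestricted minimization, and we do not claim that they always have the SV or MM shape.

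## Appendix: Derivation of Eq. (6)

For the scalar biharmonic equation, two-sided bounds with the same exponent were obtained by Lenzmann and Weth [16]. Section III C requires an actual limit, which we extract with the classical $L^4$ sector decomposition [17].

By scaling, set $\lambda=1$, and let $\delta=\sqrt{2\omega}\to0$. Define

$$\|u\|_\delta^2=\int\big[(|\mathbf p|-1)^2+\delta^2\big]|\hat u|^2\le2\langle u,(H+\omega)u\rangle .$$

Equality holds on the lower band, where $D=-|\mathbf p|$.

The Stein-Tomas theorem states that Fourier extension from the circle is bounded from $L^2(S^1)$ to $L^6(\mathbb R^2)$. For spectra in $||\mathbf p|-1|\le1/2$, integration over the radius therefore gives $\|u\|_{L^6}\lesssim\delta^{-1/2}\|u\|_\delta$. Interpolate this with $\|u\|\le\delta^{-1}\|u\|_\delta$, and use the Sobolev inequality for the remaining frequencies. As in Ref. [16], the result is

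$$\|u\|_{L^4}\lesssim\delta^{-5/8}\|u\|_\delta\qquad(\delta\le1).\tag{A1}$$

**Two opposite wave packets.** Let $\chi(\mathbf p)$ be a unit lower-band spinor, smooth near $\pm\mathbf e_x$, and let $\chi_\pm=\chi(\pm\mathbf e_x)$. For scalar envelopes $W_\pm$ with compact spectra, let $\bar F$ be the average of $F(\chi_+e^{i\eta}W_++\chi_-e^{-i\eta}W_-)$ over η. Define

$$m(\delta)=\inf_{W_\pm}\frac{\sum_\pm\int\big[(\pm q_x+q_y^2/2)^2+\delta^2\big]|\hat W_\pm|^2}{\big(\int\bar F\big)^{1/2}} .$$

The rescaling $W_\pm(\delta x,\sqrt\delta\,y)$ shows that $m(\delta)=m(1)\,\delta^{5/4}$.

Suppose that $u$ is in the lower band, with spectrum within $10\delta^{1/3}$ of $\pm\mathbf e_x$. Write $\hat u(\mathbf p)=\chi(\mathbf p)\hat W_\pm(\mathbf q)$ for $\mathbf p=\pm\mathbf e_x+\mathbf q$. On this support,

$$|\mathbf p|-1=(\pm q_x+q_y^2/2)(1+o(1))+O(\delta^{4/3}),$$

so the numerator above equals $(1+o(1))\|u\|_\delta^2$.

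By (A1), replacing $\chi(\mathbf p)$ with $\chi_\pm$ changes $P^{1/4}$ by $o(\delta^{-5/8})\|u\|_\delta$. After this replacement $P=\int\bar F$, since the terms containing $e^{\pm2ix}$ or $e^{\pm4ix}$ have no zero-frequency component. Any fixed envelopes, once rescaled, satisfy the support condition. Hence $m(1)>0$ by (A1), and over this class of fields

$$\sup P(u)/\|u\|_\delta^4=\big(m(1)^{-2}+o(1)\big)\delta^{-5/2}.\tag{A2}$$

By rotational invariance, the same holds for any pair of opposite directions.

**Reduction to two packets.** Now let $u$ be arbitrary, with $2\langle u,(H+\omega)u\rangle=1$, and put $d=\delta^{24/25}$. We discard three parts, each of size $o(\delta^{-5/8})$ in $L^4$.

1. The upper-band part is $O(1)$, by the Sobolev inequality.
2. The part with $||\mathbf p|-1|>d$ is $O(d^{-5/8})$, by (A1) with $d$ in place of δ.
3. Divide the directions modulo π into $\lceil\delta^{-1/3}\rceil$ equal arcs, and remove a gap of width $\delta^{2/5}$ at the end of each. By averaging over rotations, the gaps can be placed so that the removed part has $\|\cdot\|_\delta^2\lesssim\delta^{1/15}$. Then (A1) applies.

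What remains is $\sum_ju_j$, where each $u_j$ occupies two opposite sectors and obeys the upper bound in (A2).

Expand $P(\sum_j u_j)$. A nonzero term requires four unit complex numbers $z_1,\dots,z_4$, in the respective sectors, with $\sum z_i=O(d)$. For such numbers,

$$|z_1+z_2|\,|z_1+z_3|\,|z_2+z_3|=\big||z_1+z_2+z_3|^2-1\big|=O(d).$$

Suppose that the sector index of $z_4$ differs from the other three. Then $|z_1+z_2|=|z_3+z_4|+O(d)\gtrsim\delta^{2/5}$, and likewise for the other two factors. One factor is at least 2/3, because $2z_1=(z_1+z_2)+(z_1+z_3)-(z_2+z_3)$. The product is then $\gtrsim\delta^{4/5}\gg d$, a contradiction.

So no index occurs exactly once, and the off-diagonal terms are bounded by a constant times $\sum_{j\ne l}\int|u_j|^2|u_l|^2$.

For fixed $\mathbf q$ and $j\neq l$, consider the set of $\mathbf p\in{\rm supp}\,\hat u_j$ with $\mathbf q-\mathbf p\in{\rm supp}\,\hat u_l$. On it, the map $\mathbf p\mapsto(|\mathbf p|,|\mathbf q-\mathbf p|)$ is at most two-to-one and has Jacobian $\gtrsim\delta^{2/5}$. The set therefore has area $\lesssim d^2\delta^{-2/5}$. The Plancherel theorem and the Cauchy-Schwarz inequality give

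$$\sum_{j\ne l}\int|u_j|^2|u_l|^2\lesssim d^2\delta^{-2/5}\|u\|^4\le\delta^{-2.48}=o(\delta^{-5/2}).$$

Since $\sum_j\|u_j\|_\delta^4\le1$, we conclude that $P(u)\le(m(1)^{-2}+o(1))\delta^{-5/2}$. By (A2), this bound is asymptotically attained. This proves (6), with $\Lambda=2^{-3/4}m(1)^2$.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011); Z. Wu et al., Science **354**, 83 (2016).

[2] G. Fibich, *The Nonlinear Schrödinger Equation: Singular Solutions and Optical Collapse* (Springer, 2015); G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. **60**, 183 (1999).

[3] H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014).

[4] T. Inui, arXiv:2604.19535.

[5] E. M. Wright, G. I. Stegeman, and S. Wabnitz, Phys. Rev. A **40**, 4455 (1989).

[6] N. Akhmediev and A. Ankiewicz, Phys. Rev. Lett. **70**, 2395 (1993); for a review, see B. A. Malomed, arXiv:2608.00696.

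[7] A. Gubeskys and B. A. Malomed, Phys. Rev. A **76**, 043623 (2007); L. Salasnich and B. A. Malomed, arXiv:1106.5340.

[8] E. Kirr, P. G. Kevrekidis, and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[9] Z. Chen, Y. Li, Y. Liu, and B. A. Malomed, arXiv:2211.05841.

[10] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[11] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984); H. Brezis and E. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[12] S. Dovetta, E. Serra, and P. Tilli, Math. Ann. **385**, 1545 (2023).

[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[14] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

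[15] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[16] E. Lenzmann and T. Weth, arXiv:2110.10782; see also R. Mandel and D. Oliveira e Silva, arXiv:2306.03720.

[17] C. Fefferman, Israel J. Math. **15**, 44 (1973).
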